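\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\begin{document}

\title[Hasse failures for Markoff type cubic surfaces]{The number of Hasse failures for Markoff type cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

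\begin{abstract}
Let $V_k$ be the affine cubic surface $x_1^2+x_2^2+x_3^2-x_1x_2x_3=k$. We prove that the number of integers $|k|\leq K$ for which $V_k$ fails the integral Hasse Principle lies between constant multiples of $\sqrt K(\log\log K)^{-1/2}$ and $K(\log K)^{-2}$. The lower bound answers a question of Loughran and Mitankin: almost all failures are not explained by the Brauer--Manin obstruction. The upper bound also holds for the number of locally soluble $V_k$ with fewer than $(\log K)^{2-\ve}$ orbits of integral points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Three variables is the critical case for the representation of integers by a cubic polynomial. The expected number of representations grows only like a power of a logarithm, so an equation may lack integral solutions without there being any algebraic reason for it. We study how often this happens for the Markoff polynomial
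\begin{equation}\label{M}
M(\x)=x_1^2+x_2^2+x_3^2-x_1x_2x_3 ,
\end{equation}
whose level sets $V_k=\{\x: M(\x)=k\}$ were investigated by Ghosh and Sarnak \cite{GS}.

Let $\Gamma$ be the group generated by the permutations of the coordinates, the changes of two signs, and the Vieta involutions $\mathcal V_1,\mathcal V_2,\mathcal V_3$, where $\mathcal V_1(\x)=(x_2x_3-x_1,x_2,x_3)$. It acts on $V_k(\Z)$, and the number $\h(k)$ of orbits is finite for $k\neq4$. An integer $k$ is \emph{admissible} if $V_k(\Z_p)\neq\emptyset$ for every prime $p$. By \cite[Prop.~6.1]{GS} this means that
\begin{equation}\label{adm}
k\not\equiv3\md4\qquad\text{and}\qquad k\not\equiv\pm3\md9 .
\end{equation}
An admissible $k$ with $\h(k)=0$ is a \emph{Hasse failure}. We write $E^{\pm}(K)$ for the number of Hasse failures with $0<\pm k\leq K$.

The main result of \cite{GS} is that
\[
\sqrt K(\log K)^{-\frac12}\ll E^\pm(K)=o(K).
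\]
On the basis of computations it is conjectured there that $E^+(K)\sim C_0K^{\vartheta}$ for some $\frac12<\vartheta<1$ (\cite[Conj.~10.2]{GS}). Mishra \cite{Mis} has since sharpened the upper bound to $O_\ve(K(\log K)^{-2+\ve})$.

The lower bound had not been improved, and reciprocity laws alone cannot improve it. Indeed, Loughran and Mitankin \cite[Thm.~1.4]{LM} showed that the number $E_{\mathrm{Br}}(K)$ of admissible $|k|\leq K$ with an integral Brauer--Manin obstruction satisfies
\begin{equation}\label{Br}
E_{\mathrm{Br}}(K)\asymp\sqrt K(\log K)^{-\frac12}.
\end{equation}
They found $\gg\sqrt K/\log K$ failures with no such obstruction, and Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX} raised this to $\sqrt K(\log K)^{-1/2}$. The introduction of \cite{LM} asks for a lower bound $\sqrt K(\log K)^{-\gamma}$ with some $\gamma<\frac12$, and the question is repeated in \cite{Mis}.

Our main result gives every $\gamma>0$, and it removes the $\ve$ from the upper bound.

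\begin{theorem}\label{main}
Let $K$ be large.
\begin{enumerate}[wide,labelindent=0pt,label=(\roman*).]
\item For either sign,
\[
E^\pm(K)\gg\frac{\sqrt K}{\sqrt{\log\log K}}\,.
\]
\item For either sign,
\[
E^\pm(K)\ll\frac{K}{(\log K)^2}\,.
\]
More generally, for any fixed $B\geq1$ and uniformly for $0\leq\delta\leq1$,
\[
\#\big\{|k|\leq K:\ k\ \text{admissible},\ \h(k)\leq\delta(\log K)^2\big\}\ll_B\frac{K}{(\log K)^2}+\delta^BK .
\]
\end{enumerate}
\end{theorem}

Comparing (i) with \eqref{Br} gives

\begin{corollary}
Among the Hasse failures with $|k|\leq K$, the proportion explained by the integral Brauer--Manin obstruction is $O\big((\log\log K/\log K)^{1/2}\big)$.
\end{corollary}

\begin{remark}\
\begin{enumerate}[wide,labelindent=0pt,label=(\alph*).]
\item The failures in (i) have the form $k=4\pm2\nu^2$, as do those in \cite[Prop.~8.1]{GS}. Reciprocity forces an integral point to reduce to a node of the Cayley cubic $V_4$ modulo some prime $\ell\mid\nu$ which is inert in $\Q(\sqrt{\pm2})$. In the examples of \cite{GS}, either $\nu$ has no such factor, or $\ell$ is so large that descent gives a contradiction. We count the points on average over $\nu$, and find that usually there are none as soon as every such $\ell$ exceeds a fixed power of $\log K$. The count comes from a spacing argument on an affine quadric. It uses the familiar device of sorting the points into a few lattices determined by the discriminant (compare \cite{HB97}).

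\item For (ii) we follow the plan of \cite[Sec.~9]{GS}, which is also that of \cite{Mis}. One variable is kept small, and a variance is computed by Kloosterman's method. As in \cite{Mis}, the region counted contains on average about $(\log K)^2$ points of $V_k(\Z)$. Both papers must then deal separately with the $k$'s whose singular series is small, and this entails a loss. We instead weight the points so that the singular series becomes nearly constant. The weight is a mollifier of the usual kind. Approximate inverses of a singular series also occur in the small value estimates of Wang \cite{Wan}, but here the inverse is inserted before the variance is taken.

\item Taking $\delta=(\log K)^{-\ve}$ in (ii) shows that $\h(k)>(\log K)^{2-\ve}$ for all but $O_\ve(K(\log K)^{-2})$ admissible $|k|\leq K$. The average number of reduced points has order $(\log K)^2$ by \cite[(1.6)]{GS}. For this reason a saving of $(\log K)^2$ is the most that one can expect from a variance.

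\item Theorem \ref{main} does not determine the order of $E^\pm(K)$, and it neither proves nor disproves the conjecture of \cite{GS}. A heuristic, for which we have no proof, suggests that (i) is sharp and hence that the conjecture is false. The points lying over a node modulo $\ell\mid\nu$ have local density about $1/\ell$. So for $k=4\pm2\nu^2$ with $\nu$ odd, one expects roughly $(\log K)^2\sum_\ell1/\ell$ orbits, the sum being over the inert $\ell\mid\nu$. This is small only if $\nu$ has no inert prime factor below about $(\log K)^2$, which happens with probability of order $(\log\log K)^{-1/2}$. If $k-4$ lies outside finitely many square classes, there is no Brauer--Manin obstruction (\cite[Thm.~1.3]{LM}). One then expects $(\log K)^{2-o(1)}$ orbits, and a Poisson model makes the failures negligible in number.
\end{enumerate}
\end{remark}

\begin{notation}
We write $e(t)=e^{2\pi it}$, $\tau$ for the divisor function and $v_\ell$ for the $\ell$-adic valuation. A star on a sum restricts it to reduced residues, and $\bar u$ is the inverse of the residue $u$. The mean value of a periodic function $f$ on $\Z^n$ is denoted by $\langle f\rangle$. Estimates containing $\ve$ hold for every $\ve>0$, with implied constants depending on $\ve$.
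\end{notation}

\section{Conic sections and descent}\label{descent}

For an integer $a\geq3$ put
\[
D_a=a^2-4,\qquad g_a(y,z)=y^2-ayz+z^2,\qquad \eta=\eta_a=\tfrac12\big(a+\sqrt{D_a}\big).
\]
Then $M(a,y,z)=a^2+g_a(y,z)$, and $\eta$ is irrational with $1<\eta<a$. On the plane $x_1=a$ we use the linear forms
\begin{equation}\label{XY}
X=y-\eta z,\qquad Y=y-\eta^{-1}z,\qquad s=2y-az .
\end{equation}
They satisfy
\begin{equation}\label{XY2}
g_a=XY,\qquad 4g_a=s^2-D_az^2,\qquad Y-X=\sqrt{D_a}\,z .
\end{equation}
We also need the following form of the equation of $V_k$, in which the coordinates may be permuted:
\begin{equation}\label{ident}
(2x_2-x_1x_3)^2-4(k-4)=(x_1^2-4)(x_3^2-4).
\end{equation}

\begin{lemma}\label{reduce}
Let $k<0$ or $k\geq5$. Suppose that $V_k(\Z)$ is non-empty and that every coordinate of each of its points has absolute value at least $3$. Then for any $N>0$ there is a point $(a,y,z)\in V_k(\Z)$ with
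\[
3\leq a\leq|k|^{\frac13}+3\qquad\text{and}\qquad N\leq X<aN .
\]
\end{lemma}

\begin{proof}
We use the reduction theory of \cite[Thm.~1.1]{GS}. For $k\geq5$ it gives a point $(-u_1,u_2,u_3)$ with $3\leq u_1\leq u_2\leq u_3$, and so $u_1^3\leq k$. For $k<0$ it gives a point $(u_1,u_2,u_3)$ with $3\leq u_1\leq u_2\leq u_3\leq\frac12u_1u_2$. In this range $M$ decreases with $u_3$, and so
\[
k\leq M(u_1,u_2,u_2)=u_1^2-(u_1-2)u_2^2\leq-(u_1-3)u_1^2 .
\]
In both cases, changing two signs if necessary, we have a point $(a,y,z)$ with $a=u_1$ in the required range. Since $\eta$ is irrational, $X\neq0$. The substitutions $(y,z)\mapsto(-y,-z)$ and $(y,z)\mapsto(z,az-y)$ are unimodular and preserve $g_a$. They multiply $X$ by $-1$ and by $\eta$ respectively, so we can arrange that $N\leq X<\eta N$.
\end{proof}

Call $\x\in\Z^3$ \emph{minimal} if all $|x_j|\geq3$ and each $\mathcal V_j$ strictly increases $|x_j|$. The next lemma is a standard part of Markoff's descent. We include it because it is needed for every $k$.

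\begin{lemma}\label{minimal}
A $\Gamma$-orbit contains at most $24$ minimal points.
\end{lemma}

\begin{proof}
The permutations and sign changes generate a group of order $24$, which permutes the $\mathcal V_j$ by conjugation. So it suffices to show that a non-empty word in the $\mathcal V_j$, with no two adjacent letters equal, cannot carry one minimal point to another.

Suppose that all $|x_j|\geq3$ and that $\x$ has just been reached by a step $\mathcal V_3$ which increased the third coordinate, that is, $|x_3|>|x_1x_2-x_3|$. Then $2|x_3|>|x_1x_2|\geq3|x_1|$, and so $|x_2x_3-x_1|>|x_1|$. Likewise $|x_1x_3-x_2|>|x_2|$. By induction, if we start from a minimal point, every step of the word increases the absolute value of the coordinate that it changes. Reversing the last step shows that the end point is not minimal.
\end{proof}

\section{Failures of the Hasse Principle}\label{failures}

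Fix $\beta\in\{2,-2\}$. Let $\mathcal O=\Z[\sqrt\beta]$ be the ring of integers of $\Q(\sqrt\beta)$, with norm $\Nm$, and let $\chi$ be the associated character modulo $8$. Then $\chi(5)=-1$, and $\chi(3)=-1$ if $\beta=2$. A prime $\ell$ is \emph{inert} if $\chi(\ell)=-1$. For such a prime and integers $s,t$ we have
\begin{equation}\label{inert}
v_\ell(s^2-\beta t^2)=2\min\big(v_\ell(s),v_\ell(t)\big).
\end{equation}

\subsection{Reciprocity}
The argument of \cite[Prop.~8.1]{GS} gives the following.

\begin{lemma}\label{recip}
Let $\nu>1$ be odd, let $k=4+\beta\nu^2$ and let $\x\in V_k(\Z)$. Then no $x_j$ equals $\pm2$, and there is an inert prime $\ell\mid\nu$ such that $v_\ell(x_j^2-4)$ is odd for $j=1,2,3$.
\end{lemma}

\begin{proof}
The left side of \eqref{ident} has the form $s^2-\beta(2\nu)^2$ and so is not zero. This gives the first assertion.

As $k\equiv2\md4$, some coordinate is odd, say $x_1$. If $|x_1|\geq3$, then $x_1^2-4$ is positive and congruent to $5$ modulo $8$. If $|x_1|=1$, then $k=1+x_2^2\pm x_2x_3+x_3^2>0$, so that $\beta=2$, and $|x_1^2-4|=3$. In either case $\chi(|x_1^2-4|)=-1$. Hence $v_\ell(x_1^2-4)$ is odd for some inert $\ell$. Now \eqref{ident} and \eqref{inert} show that $\ell\mid\nu$ and that $v_\ell(x_3^2-4)$ is odd. The same applies to $x_2$.
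\end{proof}

\subsection{Spacing of points on a quadric}
We now fix the first coordinate and let $\nu$ vary. Let $N$ be large, let $3\leq a\leq3N^{2/3}$, and let $\ell\geq5$ be an inert prime with $v_\ell(D_a)$ odd. Denote by $\mathcal P(a,\ell)$ the set of $(y,z,\nu)\in\Z^3$ such that
\[
M(a,y,z)=4+\beta\nu^2,\qquad N<\nu\leq2N,\qquad N\leq X<aN,\qquad z\equiv\pm2\md\ell .
\]

\begin{lemma}\label{spacing}
We have
\[
|\mathcal P(a,\ell)|\ll\tau(D_a)^2\,\frac{N\log N}{a\sqrt\ell}\,.
\]
\end{lemma}

\begin{proof}
Write $D=D_a$. To a point of $\mathcal P(a,\ell)$ attach the element $\alpha=s+2\nu\sqrt\beta$ of $\mathcal O$ and the ideal $\mathfrak a=(\alpha,D)$. By \eqref{ident}, $\Nm(\alpha)=D(z^2-4)$. It follows that $D$ divides the norm of every element of $\mathfrak a$.

Sort the points into classes according to three pieces of data: the ideal $\mathfrak a$, the residue of $z$ modulo $\ell$, and the interval $[X_0,2X_0)$ containing $X$, where $X_0=2^iN$. At most $\tau(D)^2$ ideals of $\mathcal O$ divide $D$, so there are $O(\tau(D)^2\log N)$ classes.

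Take two distinct points $(y,z,\nu)$ and $(y',z',\nu')$ in one class, and consider the integer
\[
\Phi=g_a(y-y',z-z')-\beta(\nu-\nu')^2 .
\]
By \eqref{XY2},
\begin{equation}\label{Phi}
4\Phi=\Nm(\alpha-\alpha')-D(z-z')^2 .
\end{equation}
The two terms on the right are not both zero. When they are non-zero, the first has even $\ell$-adic valuation and the second has odd valuation. Hence $\Phi\neq0$.

Since $\alpha-\alpha'\in\mathfrak a$, the first term is divisible by $D$. By the parity of its valuation it is then divisible by $\ell D$. So is the second term, because $z\equiv z'\md\ell$. Therefore
\begin{equation}\label{lower}
|\Phi|\geq\tfrac14\ell D .
\end{equation}

Next we compute $\Phi$ in the real coordinates. We have $Y=(\beta\nu^2-D)/X$, and similarly for $Y'$. Substituting in $\Phi=(X-X')(Y-Y')-\beta(\nu-\nu')^2$ gives
\[
\Phi=D\,\frac{(X-X')^2}{XX'}-\beta XX'\Big(\frac{\nu}{X}-\frac{\nu'}{X'}\Big)^2 .
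\]
The first term lies between $0$ and $\frac12D\leq\frac18\ell D$, and $|\beta|XX'\leq8X_0^2$. So \eqref{lower} implies that
\[
\Big|\frac{\nu}{X}-\frac{\nu'}{X'}\Big|\geq\frac{\sqrt{\ell D}}{8X_0}\,.
\]
As $0<\nu/X\leq2N/X_0$, a class has at most $1+16N/\sqrt{\ell D}$ members. Finally $\ell\leq a+2$, so that $\sqrt{\ell D}\ll a^{3/2}\ll N$. Each class therefore has $O(N/(a\sqrt\ell))$ members.
\end{proof}

\begin{proposition}\label{few}
Let $N$ be large and $L\geq1$. Among the integers $N<\nu\leq2N$ which are prime to $6$ and have no inert prime factor $\ell\leq L$, the number for which $V_{4+\beta\nu^2}(\Z)\neq\emptyset$ is
\[
O\big(NL^{-\frac12}(\log N)^{18}\big).
\]
\end{proposition}

\begin{proof}
Let $\nu$ be one of the integers counted, and put $k=4+\beta\nu^2$. By Lemma \ref{recip}, for every $\x\in V_k(\Z)$ each $x_j^2-4$ is non-zero and has a prime factor $\ell\geq5$. Thus $|x_j|\geq3$. Lemma \ref{reduce} now gives a point $(a,y,z)$ with $3\leq a\leq3N^{2/3}$ and $N\leq X<aN$. Applying Lemma \ref{recip} to this point, we see that $(y,z,\nu)\in\mathcal P(a,\ell)$ for some inert $\ell>\max(L,3)$ with $v_\ell(D_a)$ odd.

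For each $a$ there are $O(\log N)$ choices of $\ell$. By Lemma \ref{spacing}, the number of $\nu$'s is
\[
\ll\frac{N(\log N)^2}{\sqrt L}\sum_{3\leq a\leq N}\frac{\tau(a^2-4)^2}{a}\,.
\]
Since $\tau(a^2-4)^2\leq\tau(a-2)^4+\tau(a+2)^4$, the last sum is $O((\log N)^{16})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Take $N=\frac13\sqrt K$ and $L=(\log N)^{40}$. Consider the integers $N<\nu\leq2N$ with $\nu\equiv5\md{18}$ which have no inert prime factor up to $L$. Since $L=N^{o(1)}$, the fundamental lemma of the sieve (\cite[Ch.~6]{IK}) applies. Together with Mertens' theorem modulo $8$, it shows that the number of these $\nu$ is
\[
(1+o(1))\frac N{18}\prod_{\substack{5\leq\ell\leq L\\ \chi(\ell)=-1}}\Big(1-\frac1\ell\Big)\asymp\frac{N}{\sqrt{\log L}}\asymp\frac{\sqrt K}{\sqrt{\log\log K}}\,.
\]
The corresponding integers $k=4+\beta\nu^2$ are distinct, have the sign of $\beta$, and satisfy $|k|\leq K$. They are admissible, since $k\equiv2\md4$ and $k\equiv0$ or $8\md9$. By Proposition \ref{few}, all but $O(N(\log N)^{-2})$ of them have $V_k(\Z)=\emptyset$. \qed

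\section{Local solutions and a weight}\label{local}

By \eqref{adm}, the admissible integers form a union of residue classes modulo $72$. We fix one of them, $k_0\md{72}$, and construct a weight on $\Z^3$ under which the values of $M$ are almost uniformly distributed in this class.

\begin{proposition}\label{weight}
For $R\geq1$ there is a real function $\rho=\sum_{n\leq R}\rho_n$ on $\Z^3$, where $\rho_n$ is periodic modulo $72n$ and $\rho_n\ll n$, with the following properties.
\begin{enumerate}[label=(\alph*).]
\item $\rho(\x)=0$ unless $M(\x)\equiv k_0\md{72}$.
\item $\langle\rho\rangle=1$, and $\langle\rho^j\rangle\ll_j1$ for every $j\geq2$.
\item The numbers $G(\xi)=\langle\rho\,e(\xi M)\rangle$ satisfy
\[
\sum_{\xi\in\Q/\Z}|G(\xi)|^2=72+O(R^{-\frac12}).
\]
\end{enumerate}
The implied constants do not depend on $R$.
\end{proposition}

We treat the primes separately. Say that a function $\lambda$ on $\Z_p^3$ is \emph{uniform over} a residue class $C\subseteq\Z_p$ if $M$ carries the measure $\lambda(\x)\,d\x$ to the uniform probability measure on $C$. We use Hensel's lemma in the following form. If the gradient of an integral polynomial is non-zero modulo $p$ on a residue class modulo $p$, then the polynomial carries the uniform measure on that class to the uniform measure on a class modulo $p$ in $\Z_p$.

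\subsection{The primes $2$ and $3$}
If $k_0$ is even, let $\Omega_2\subset\Z_2^3$ be defined by $\x\equiv(1,1,1)\md2$ and $M(\x)\equiv k_0\md8$. Hensel's lemma applies here. If $k_0\equiv1\md4$, let $\Omega_2$ be defined by
\[
2\nmid x_1,\qquad x_2\equiv\tfrac12(k_0-1)\md4,\qquad 4\mid x_3 .
\]
For fixed $x_2$ and $x_3$ we then have $M=(x_1-\frac12x_2x_3)^2+c$ with $c\equiv k_0-1\md8$, and the square is uniformly distributed on $1+8\Z_2$.

If $3\nmid k_0$, let $\Omega_3\subset\Z_3^3$ be defined by $\x\equiv(1,0,0)$ or $(1,1,0)\md3$, together with $M(\x)\equiv k_0\md9$. Again Hensel's lemma applies. If $9\mid k_0$, let $\Omega_3$ consist of the points $3\x'$ with $\x'\equiv(1,0,0)$, $(1,1,0)$ or $(1,1,1)\md3$. On these three classes the polynomial $\frac19M(3\x')$ has non-zero gradient modulo $3$, and it takes the values $1$, $2$ and $0$.

For $p=2,3$ let $\lambda_p$ be the indicator function of $\Omega_p$, scaled to have mean $1$. In all cases $\lambda_2$ is uniform over $k_0+8\Z_2$ and $\lambda_3$ is uniform over $k_0+9\Z_3$. The product $\lambda_0=\lambda_2\lambda_3$ is periodic modulo $72$. If the denominator of $\xi$ divides a power of $6$, then
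\begin{equation}\label{lam0}
\big|\langle\lambda_0\,e(\xi M)\rangle\big|=\begin{cases}1&\text{if }72\xi\in\Z,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The primes $p\geq5$}
Modulo $p$ the polynomial $M$ has five critical points. One is the origin, where $M=0$. The others are the four points $(\pm2,\pm2,\pm2)$ with product $8$, where $M=4$. The Hessian determinants at these points are $8$ and $-32$ respectively. By \cite[Lemma 6.4]{GS},
\begin{equation}\label{Np}
N_p(k):=|V_k(\mathbb F_p)|=p^2+\Big(\frac{k-4}{p}\Big)\Big(3+\Big(\frac kp\Big)\Big)p+1 .
\end{equation}
So the number $N_p^*(k)$ of non-critical points of $V_k(\mathbb F_p)$ is $p^2+O(p)$, and it is at least $p^2-4p+1>0$.

Put $\lambda_p(\x)=p^2/N_p^*(M(\x))$ if $\x$ is non-critical modulo $p$, and $\lambda_p(\x)=0$ otherwise. By Hensel's lemma, $\lambda_p$ is uniform over $\Z_p$. The function $\kappa_p=\lambda_p-1$ is $O(1/p)$ away from the five critical classes, and so
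\begin{equation}\label{kappa}
\kappa_p\ll1,\qquad\langle\kappa_p\rangle=0,\qquad\langle|\kappa_p|^i\rangle\ll_ip^{-2}\quad(i\geq2).
\end{equation}
Let $S(\xi)=\langle e(\xi M)\rangle$, and let $\Xi_p$ be the set of non-zero $\xi\in\Q/\Z$ whose denominator is a power of $p$. The uniformity of $\lambda_p$ gives
\begin{equation}\label{kappa2}
\langle\kappa_p\,e(\xi M)\rangle=-S(\xi)\qquad(\xi\in\Xi_p).
\end{equation}

We also have
\begin{equation}\label{Tp}
T_p:=\sum_{\xi\in\Xi_p}|S(\xi)|^2\ll p^{-2}.
\end{equation}
Indeed, by Parseval's identity and \eqref{Np}, the $\xi$'s with denominator $p$ contribute
\[
\frac1p\sum_{k\bmod p}\big(p^{-2}N_p(k)-1\big)^2\ll p^{-2}.
\]
If the denominator is $p^j$ with $j\geq2$, put $i=\lfloor j/2\rfloor$. Averaging over translates of $\x$ by multiples of $p^{j-i}$ shows that only those $\x$ with $\nabla M(\x)\equiv0\md{p^i}$ contribute to $S(\xi)$. They form five classes modulo $p^i$, since the Hessians are invertible. Thus $|S(\xi)|\leq5p^{-3i}$. As $\sum_{j\geq2}p^{j-6\lfloor j/2\rfloor}\ll p^{-3}$, we obtain \eqref{Tp}.

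\subsection{Proof of Proposition \ref{weight}}
Put $\rho_n=\lambda_0\prod_{p\mid n}\kappa_p$ if $n$ is squarefree and prime to $6$, and $\rho_n=0$ otherwise. The periodicity, the bound $\rho_n\ll n$ and (a) are clear. By the Chinese remainder theorem and \eqref{kappa}, we have $\langle\rho\rangle=1$. Expanding $\rho^j$ gives
\[
|\langle\rho^j\rangle|\leq\langle\lambda_0^j\rangle\prod_{p\geq5}\Big(1+\sum_{i=2}^j\binom ji\big|\langle\kappa_p^i\rangle\big|\Big)\ll_j1 ,
\]
which proves (b).

Each $\xi\in\Q/\Z$ is uniquely of the form $\xi_0+\sum_{p\mid m}\xi_p$, where the denominator of $\xi_0$ divides a power of $6$, the integer $m$ is squarefree and prime to $6$, and $\xi_p\in\Xi_p$. By \eqref{kappa} and \eqref{kappa2},
\[
G(\xi)=\langle\lambda_0\,e(\xi_0M)\rangle\prod_{p\mid m}S(\xi_p)\sum_{n\mid m,\ n\leq R}\mu(n).
\]
By \eqref{lam0}, the terms with $m=1$ contribute $72$ to the sum in (c). Those with $1<m\leq R$ vanish. By \eqref{Tp}, the rest contribute at most
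\[
72\sum_{m>R}\ \prod_{p\mid m}4T_p\leq72R^{-\frac12}\prod_{p\geq5}\big(1+4p^{\frac12}T_p\big)\ll R^{-\frac12}.
\]
This proves (c). \qed

\section{Proof of Theorem \ref{main}(ii)}\label{variance}

Let $K$ be large, and put
\[
A=K^{\frac1{200}},\qquad\cA=\Z\cap[A,A^2],\qquad R=(\log K)^4 .
\]
Fix an admissible class $k_0\md{72}$ and take $\rho$ from Proposition \ref{weight}. Then $\rho$ is a sum of $O(K^\ve)$ periodic functions, each with size and period $O(K^\ve)$. The same is true of any fixed power of $\rho$. We call a quantity \emph{negligible} if it is $O(K^{-10})$.

Fix smooth functions $w,\phi\geq0$ on $\R$ as follows. The function $w$ is supported in $\frac12\leq|t|\leq3$ and equals $1$ for $1\leq|t|\leq2$. The function $\phi$ is supported in $[\frac18,\frac14]$ and has integral $1$. Put $I=\int w^2$. For $a\in\cA$ and $\bv=(y,z)\in\R^2$, with $X$ as in \eqref{XY}, define
\[
W_a(\bv)=w\Big(\frac{M(a,\bv)}K\Big)\,\phi\Big(\frac{\log(X/\sqrt K)}{\log A}\Big)
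\]
if $X>0$, and $W_a(\bv)=0$ otherwise.

On the support of $W_a$ we have $A^{1/8}\sqrt K\leq X\leq A^{1/4}\sqrt K$ and $|Y|\asymp K/X$. Using \eqref{XY2} and $y=Y+z/\eta$, we find that there
\begin{equation}\label{supp}
|z|\asymp\frac Xa,\qquad|y|\asymp\frac KX,\qquad a<|z|<|y|<\tfrac12a|z| .
\end{equation}
In particular, the integral points $(a,y,z)$ in the support are minimal, and $|\bv|\ll\sqrt K$. The partial derivatives of order $j$ satisfy
\begin{equation}\label{deriv}
\partial^jW_a\ll_j\big(A^2/\sqrt K\big)^j .
\end{equation}
Since $dX\,dY=\sqrt{D_a}\,dy\,dz$ and $M=a^2+XY$, for any continuous $f$ we have
\begin{equation}\label{real}
\int_{\R^2}W_a(\bv)f(M(a,\bv))\,d\bv=\sigma_a\int_\R w\Big(\frac tK\Big)f(t)\,dt,\qquad\sigma_a=\frac{\log A}{\sqrt{D_a}}\,.
\end{equation}
Put $\Lambda=\sum_{a\in\cA}\sigma_a$, so that $\Lambda\asymp(\log K)^2$. As $\sigma_a$ is decreasing, partial summation shows that for $f$ periodic modulo $m$,
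\begin{equation}\label{abel}
\sum_{a\in\cA}\sigma_af(a)=\Lambda\langle f\rangle+O\Big(\frac{m\log A}{A}\max|f|\Big).
\end{equation}

Our counting functions are
\[
r_a(k)=\sum_{\substack{\bv\in\Z^2\\M(a,\bv)=k}}\rho(a,\bv)W_a(\bv),\qquad r(k)=\sum_{a\in\cA}r_a(k).
\]
They vanish unless $k\equiv k_0\md{72}$. We shall estimate the variance
\begin{equation}\label{var}
\sum_{k\equiv k_0\,(72)}\big(r(k)-72\Lambda w(k/K)\big)^2=\Sigma_1-144\Lambda\Sigma_2+(72\Lambda)^2\Sigma_3 ,
\end{equation}
where
\[
\Sigma_1=\sum_kr(k)^2,\qquad\Sigma_2=\sum_kr(k)w(k/K),\qquad\Sigma_3=\sum_{k\equiv k_0\,(72)}w(k/K)^2 .
\]

To evaluate $\Sigma_2$, apply Poisson summation in $\bv$ to each periodic piece of $\rho$. The function $W_a\,w(M/K)$ also satisfies \eqref{deriv}, so the non-zero frequencies are negligible. Then \eqref{real}, \eqref{abel} and $\langle\rho\rangle=1$ give the first of the formulae
\begin{equation}\label{S23}
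\Sigma_2=\Lambda KI+O(K),\qquad\Sigma_3=\tfrac1{72}KI+O(1).
\end{equation}
The second is elementary. The same argument applies to $\rho^jW_a$. Since $W_a^j\ll_jW_a$, Proposition \ref{weight}(b) gives, for even $j\geq2$,
\begin{equation}\label{moments}
\sum_{a\in\cA}\sum_{\bv\in\Z^2}\rho(a,\bv)^jW_a(\bv)^j\ll_jK\Lambda .
\end{equation}
It remains to bound $\Sigma_1=\sum_{a,b\in\cA}\sum_kr_a(k)r_b(k)$.

\subsection{The diagonal terms}
The sum $\sum_kr_a(k)^2$ runs over pairs $\bv,\bv'$ with
\[
s^2-s'^2=D_a(z^2-z'^2).
\]
If $z'=\pm z$, then $s'=\pm s$, so each $\bv$ has at most four such partners. By Cauchy's inequality and \eqref{moments}, these pairs contribute $O(K\Lambda)$ after summing over $a$.

If $z'\neq\pm z$, then $z$ and $z'$ determine $s$ and $s'$ in $O(K^\ve)$ ways, by the divisor bound. By \eqref{supp} there are $O(A^{1/2}K/a^2)$ choices for $(z,z')$. These pairs contribute $O(K^{1+\ve}A^{-1/2})$ in all. Hence
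\begin{equation}\label{diag}
\sum_{a\in\cA}\sum_kr_a(k)^2\ll K\Lambda .
\end{equation}

\subsection{The off-diagonal terms}
For $\xi\in\Q/\Z$, let $G_a(\xi)$ be the mean value of $\rho(a,\bv)e(\xi M(a,\bv))$ over $\bv\in\Z^2$. We first record a bound for the pieces of this sum and their twists. Let $n\leq R$, and let $m\ll K^\ve$ be a multiple of $72n$. For $(u,q)=1$ and $\bc\in\Z^2$ put
\[
G_{a,n}(u/q;\bc)=\frac1{(mq)^2}\sum_{\bv\bmod mq}\rho_n(a,\bv)\,e\Big(\frac{uM(a,\bv)}q+\frac{\bc\cdot\bv}{mq}\Big).
\]
Thus $G_a(u/q)=\sum_{n\leq R}G_{a,n}(u/q;\mathbf 0)$. We claim that
\begin{equation}\label{gauss}
G_{a,n}(u/q;\bc)\ll K^\ve\,\frac{(q,D_a)^{1/2}}q\,.
\end{equation}
To see this, write $\bv=\bv_0+m\bv'$ and fix $\bv_0$. We are left with the mean over $\bv'$ modulo $q$ of $e(f(\bv')/q)$, where $f$ is an integral quadratic polynomial with leading part $um^2g_a$. By differencing, the squared modulus of this mean is at most $q^{-2}$ times the number of solutions $\mathbf h$ modulo $q$ of
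\[
m^2\begin{pmatrix}2&-a\\-a&2\end{pmatrix}\mathbf h\equiv\mathbf 0\md q .
\]
The elementary divisors of the matrix divide $2$ and $D_a$ respectively. So there are at most $2m^4(q,D_a)$ solutions, and \eqref{gauss} follows.

\begin{lemma}\label{offdiag}
For distinct $a,b\in\cA$,
\[
\sum_kr_a(k)r_b(k)=\sigma_a\sigma_bKI\sum_{q\leq K^{1/4}}\ \sideset{}{^*}\sum_{u\bmod q}G_a(u/q)\overline{G_b(u/q)}+O\big(K^{\frac{93}{100}+\ve}\big).
\]
\end{lemma}

\begin{proof}
By bilinearity, we may replace $\rho$ by a single piece $\rho_n$ in $r_a$ and $G_a$, and by a single piece $\rho_{n'}$ in $r_b$ and $G_b$. Take $m=72nn'$, so that $m\leq A$. The left side is $\int_0^1F_a(t)\overline{F_b(t)}\,dt$, where $F_a(t)=\sum_kr_a(k)e(tk)$.

We use the Farey dissection of order $Q=\lfloor\sqrt K\rfloor$ in Kloosterman's form (see \cite[Ch.~20]{IK}). The arc around $u/q$ extends by $1/(qd)$ to the left and $1/(qd')$ to the right, where $d,d'\in(Q,Q+q]$ and $d\equiv-d'\equiv\bar u\md q$. Hence the integral equals
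\begin{equation}\label{farey}
\sum_{q\leq Q}\int_{|\theta|\leq1/(qQ)}\ \sideset{}{^*}\sum_{\substack{u\bmod q\\ \bar u\in\mathcal I(q,\theta)}}F_a\Big(\frac uq+\theta\Big)\overline{F_b\Big(\frac uq+\theta\Big)}\,d\theta .
\end{equation}
Here $\mathcal I(q,\theta)$ is an interval of residues, which is complete when $|\theta|\leq1/(2qQ)$. By Poisson summation,
\begin{equation}\label{poisson}
F_a\Big(\frac uq+\theta\Big)=\sum_{\bc\in\Z^2}G_{a,n}(u/q;\bc)\,J_a(\theta,\bc),
\end{equation}
where
\[
J_a(\theta,\bc)=\int_{\R^2}W_a(\bv)\,e\Big(\theta M(a,\bv)-\frac{\bc\cdot\bv}{mq}\Big)d\bv .
\]
We expand $F_b$ in the same way, with frequencies $\bc'$.

\smallskip\noindent\emph{The integrals.}
By \eqref{real}, $J_a(\theta,\mathbf 0)=\sigma_aK\widehat w(-K\theta)$, where $\widehat w$ is the Fourier transform of $w$. In particular $\int|J_a(\theta,\mathbf 0)|\,d\theta\ll1$.

For $\bc\neq\mathbf 0$ put $Z=1+K|\theta|$ and $H=\sqrt K|\bc|/(mq)$. Then
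\begin{equation}\label{J12}
J_a(\theta,\bc)\ll\frac{A^4K}Z\qquad\text{and}\qquad J_a(\theta,\bc)\ll_jK\Big(\frac{A^2Z}H\Big)^j .
\end{equation}
The first bound is trivial if $K|\theta|\leq1$. Otherwise it follows from Parseval's formula, because the Fourier transform of $e(\theta g_a)$ has constant modulus $|\theta|^{-1}D_a^{-1/2}$, while $\|\widehat W_a\|_1\ll A^4$ by \eqref{deriv}. The second bound follows on integrating by parts, since the derivatives of $W_a\,e(\theta M)$ of order $j$ are $O_j((A^2Z/\sqrt K)^j)$.

In \eqref{farey} we have $Z\ll\sqrt K/q$, so that $A^2Z/H\ll A^3/|\bc|$. The terms of \eqref{poisson} with $|\bc|>A^4$ are therefore negligible. For the other $\bc\neq\mathbf 0$, we use the second bound in \eqref{J12} with $j$ large if $Z\leq H/A^3$, and the first bound otherwise. As $H\geq\sqrt K/(Aq)$, this gives $J_a(\theta,\bc)\ll A^8q\sqrt K$. Hence, if $\bc$ and $\bc'$ are not both zero,
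\begin{equation}\label{JJ}
\int_{|\theta|\leq1/(qQ)}\big|J_a(\theta,\bc)J_b(\theta,\bc')\big|\,d\theta\ll A^{16}q\sqrt K .
\end{equation}

\smallskip\noindent\emph{The exponential sums.}
Let $\Delta=2mD_aD_b(a^2-b^2)$, which is not zero. Write $q=q_1q_2$, where $q_1$ is composed of primes dividing $\Delta$ and $(q_2,\Delta)=1$. Since $|\Delta|\leq K$, there are $O(K^\ve)$ possible values of $q_1\leq Q$. We claim that for all $\bc,\bc'$ and every interval $\mathcal I$,
\begin{equation}\label{kloos}
\sideset{}{^*}\sum_{\substack{u\bmod q\\ \bar u\in\mathcal I}}G_{a,n}(u/q;\bc)\overline{G_{b,n'}(u/q;\bc')}\ll A^4K^\ve q_1^{-1}q_2^{-\frac32}.
\end{equation}
At the cost of a factor $\log2q$, it suffices to bound the complete sums twisted by $e(h\bar u/q)$, $h\in\Z$. By the Chinese remainder theorem for the moduli $mq_1$ and $q_2$, such a sum is the product of a sum over $u$ modulo $q_1$ and a sum over $u$ modulo $q_2$. The former is $O(A^4K^\ve/q_1)$ by \eqref{gauss}, since $D_a,D_b\leq A^4$.

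For the latter we complete the square. As $(q_2,2D_a)=1$, for any $\mathbf d\in\Z^2$ we have
\[
\frac1{q_2^2}\sum_{\bv\bmod q_2}e\Big(\frac{uM(a,\bv)+\mathbf d\cdot\bv}{q_2}\Big)=\frac1{q_2}\Big(\frac{D_a}{q_2}\Big)\,e\Big(\frac{a^2u+h'\bar u}{q_2}\Big),
\]
with an integer $h'$ independent of $u$. The sum over $u$ modulo $q_2$ is thus $\pm q_2^{-2}$ times a Kloosterman sum whose first argument $a^2-b^2$ is prime to $q_2$. By Weil's bound, that Kloosterman sum has modulus at most $\tau(q_2)q_2^{1/2}$. This proves \eqref{kloos}.

\smallskip\noindent\emph{Conclusion.}
There are $O(A^{16})$ pairs $(\bc,\bc')$ to consider. By \eqref{JJ} and \eqref{kloos}, those other than $(\mathbf 0,\mathbf 0)$ contribute
\[
\ll A^{36}K^{\frac12+\ve}\sum_{q\leq Q}q_2^{-\frac12}\ll A^{36}K^{\frac34+\ve}=K^{\frac{93}{100}+\ve}
\]
to \eqref{farey}. For the pair $(\mathbf 0,\mathbf 0)$ we note that $\int_\R K^2|\widehat w(K\theta)|^2d\theta=KI$. The moduli $q>K^{1/4}$ then contribute
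\[
\ll A^4K^{1+\ve}\sum_{K^{1/4}<q\leq Q}q_1^{-1}q_2^{-\frac32}\ll A^4K^{\frac78+\ve},
\]
which is smaller. If $q\leq K^{1/4}$, the range $|\theta|>1/(2qQ)$ is negligible by the decay of $\widehat w$. So we may take $\mathcal I(q,\theta)$ to be complete and integrate over $\R$, which gives the main term.
\end{proof}

We sum Lemma \ref{offdiag} over the at most $A^4=K^{1/50}$ pairs $a\neq b$. Adding the main terms with $a=b$ can only increase the result, since they are non-negative. Together with \eqref{diag} this gives
\begin{equation}\label{S1}
\Sigma_1\leq KI\,\mathfrak S+O(K\Lambda),\qquad\mathfrak S=\sum_{q\leq K^{1/4}}\ \sideset{}{^*}\sum_{u\bmod q}\Big|\sum_{a\in\cA}\sigma_aG_a(u/q)\Big|^2 .
\end{equation}

\subsection{The average of the singular series}

\begin{lemma}\label{series}
We have $\mathfrak S\leq72\Lambda^2+O(\Lambda)$.
\end{lemma}

\begin{proof}
Applying \eqref{abel} to each piece of $\rho$ gives
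\[
\sum_{a\in\cA}\sigma_aG_a(u/q)=\Lambda G(u/q)+O(K^\ve q/A).
\]
By Proposition \ref{weight}(c), the moduli $q\leq A^{1/4}$ therefore contribute at most
\[
\Lambda^2\big(72+O(R^{-\frac12})\big)+O(K^\ve A^{-\frac14})=72\Lambda^2+O(\Lambda).
\]

We show that the larger moduli contribute $O(K^\ve A^{-1/16})$. By Cauchy's inequality, it is enough to do so with a single piece $\rho_n$ in place of $\rho$. Let $m=72n$, and write
\[
G_{a,n}(u/q;\mathbf 0)=e(ua^2/q)\,\gamma_a(u).
\]
If $t\equiv1\md m$ and $(t,q)=1$, the substitution $\bv\mapsto t\bv$ shows that $\gamma_a(ut^2)=\gamma_a(u)$. The residues of these $t^2$ form a subgroup of $(\Z/q\Z)^\times$ of index at most $2m\tau(q)\ll K^\ve$, and every $\gamma_a$ is constant on its cosets.

On each coset we replace the $\gamma_a(u)$ by these constants, extend the sum to all $u$ modulo $q$, and use orthogonality. If $a^2\equiv b^2\md q$, then $(q,D_a)=(q,D_b)$. So \eqref{gauss} gives
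\[
\sideset{}{^*}\sum_{u\bmod q}\Big|\sum_{a\in\cA}\sigma_aG_{a,n}(u/q;\mathbf 0)\Big|^2\ll K^\ve\sum_{\substack{a,b\in\cA\\ q\mid a^2-b^2}}\sigma_a\sigma_b\frac{(q,D_a,D_b)}q\,.
\]
Now sum over $A^{1/4}<q\leq K^{1/4}$. The terms with $a=b$ give $\ll K^\ve\sum_a\sigma_a^2\ll K^\ve/A$. For $a\neq b$ there are $O(K^\ve)$ values of $q$, and for each of them
\[
\frac{(q,D_a,D_b)}q\leq\Big(\frac{(D_a,D_b)}{A^{1/4}}\Big)^{\frac14}\leq A^{-\frac1{16}}\max\,(a\pm2,b\pm2).
\]
Here the maximum is of the greatest common divisors over the four choices of sign. Since $\sum_{i,j\leq K}(i,j)/(ij)\ll(\log K)^3$, these terms give $O(K^\ve A^{-1/16})$.
\end{proof}

By \eqref{S1} and Lemma \ref{series}, $\Sigma_1\leq72\Lambda^2KI+O(K\Lambda)$. When this and \eqref{S23} are inserted in \eqref{var}, the main terms cancel. We have proved

\begin{proposition}\label{varprop}
For every admissible class $k_0$ modulo $72$,
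\[
\sum_{k\equiv k_0\,(72)}\big(r(k)-72\Lambda w(k/K)\big)^2\ll K\Lambda .
\]
\end{proposition}

\subsection{Lower bound for $\h(k)$ for most admissible $k$'s}
Consider the integers $k\equiv k_0\md{72}$ with $K\leq|k|\leq2K$. For them $w(k/K)=1$, so Proposition \ref{varprop} shows that $r(k)\geq\Lambda$ with $O(K/\Lambda)$ exceptions. Every Hasse failure has $r(k)=0$ and is one of the exceptions.

Now let $0<\delta\leq1$, and suppose that $r(k)\geq\Lambda$ but $\h(k)\leq4\delta(\log K)^2$. The points counted by $r(k)$ are minimal, by \eqref{supp}. By Lemma \ref{minimal} there are at most $24\h(k)\ll\delta\Lambda$ of them. For even $j\geq2$, H\"older's inequality gives
\[
\Lambda^j\leq r(k)^j\ll_j(\delta\Lambda)^{j-1}\sum_{a\in\cA}\ \sum_{M(a,\bv)=k}\rho(a,\bv)^jW_a(\bv)^j .
\]
Summing over $k$ and using \eqref{moments}, we see that there are $O_j(\delta^{j-1}K)$ such $k$'s. Take $j\geq B+1$ and sum over the admissible classes $k_0$. For $0\leq\delta\leq1$ we obtain
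\[
\#\big\{K\leq|k|\leq2K:\ k\ \text{admissible},\ \h(k)\leq4\delta(\log K)^2\big\}\ll_B\frac K{(\log K)^2}+\delta^BK .
\]

Finally, apply this with $K$ replaced by each $K'=2^{-i}K\geq\sqrt K$, $i\geq1$, noting that $(\log K)^2\leq4(\log K')^2$. Only $O(\sqrt K)$ integers $|k|\leq K$ are left uncovered. Summing over $i$ gives the second assertion of Theorem \ref{main}(ii), and the first is the case $\delta=0$. \qed

\end{document}
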